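\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mk}[1]{M_{0,#1}^{\mathrm{trop}}}
\newcommand{\Mbar}{\overline{M}_{0,w}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

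\begin{document}

\title{A direct approach to heavy/light Hassett spaces and tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Cavalieri, Hampe, Markwig, and Ranganathan on rational weighted stable curves. The tropical moduli space is a balanced fan of the expected dimension exactly when the weights are heavy/light. It is then the Bergman fan of a graph, and Hassett's space is the closure of the locus of smooth curves in the associated toric variety. The condition on the weights is obtained by sliding the lightest end along a tree. The compactification is identified by computing the limit of a one-parameter family twice. Neither the unweighted case nor geometric tropicalization is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}
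Fix $n\geq 4$ and rational weights $w_1,\dots,w_n\in(0,1]$ with sum greater than $2$. For $I\subseteq[n]$ put $w(I)=\sum_{i\in I}w_i$. Consider a connected nodal curve of arithmetic genus $0$ with markings $p_1,\dots,p_n$ in its smooth locus. It is \emph{$w$-stable} if the markings at any one point weigh at most $1$ and if, on every component, the number of nodes plus the weight of the markings exceeds $2$. Hassett \cite{Has03} constructed the moduli space $\Mbar$ of these curves. We write $M_{0,w}$ for the open locus where the curve is smooth. The dual trees of $w$-stable curves, with lengths on their bounded edges, form a cone complex $\mk{w}$.

Cavalieri, Hampe, Markwig, and Ranganathan \cite{CHMR16} determined when this complex is a balanced fan, which fan it is, and how $\Mbar$ is recovered from it. The purpose of this paper is to prove their three theorems by elementary means.

A label $i$ is \emph{heavy} if $w_i+w_j>1$ for every $j\neq i$. Let $L$ be the set of labels that are not heavy. The vector $w$ is \emph{heavy/light} if
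\[
w(L)\leq 1,
\]
and the members of $L$ are then called \emph{light}. Equivalently, up to relabelling, the sets of weight at most $1$ are the same for $w$ as for some $(1^f,\epsilon^{n-f})$ with $\epsilon$ very small. Since $w([n])>2$, a heavy/light vector has at least two heavy labels.

\begin{customthm}{I}
The complex $\mk{w}$ admits the structure of a balanced fan of dimension $n-3$ if and only if $w$ is heavy/light. When $w$ has at least two heavy labels, the words ``of dimension $n-3$'' may be omitted.
\end{customthm}

The second sentence is the setting of \cite[Theorem 2.26]{CHMR16}. Some such proviso is needed, as Example~\ref{ex-small} shows.

For heavy/light $w$ we number the labels so that $1$ and $2$ are heavy. Let $G(w)$ be the graph on $\{2,\dots,n\}$ whose edges are the pairs $ij$ with $w_i+w_j>1$.

\begin{customthm}{II}
If $w$ is heavy/light, then $\mk{w}$ is the Bergman fan of the graphic matroid of $G(w)$, subdivided by the nested sets of $1$-connected flats.
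\end{customthm}

\noindent
These two statements are proved in Theorems~\ref{thm-fan} and~\ref{thm-necessary}. The next one is Theorem~\ref{thm-compact} below.

\begin{customthm}{III}
If $w$ is heavy/light, there are a closed embedding of $M_{0,w}$ in a torus $T_w$ and a toric variety $X(\Delta)\supseteq T_w$ with the following properties.
\begin{enumerate}[(T1)]
\item The embedded variety $M_{0,w}$ tropicalizes to $\Delta$, with all multiplicities equal to $1$.
\item As a cone complex, $\Delta$ is $\mk{w}$.
\item The identity of $M_{0,w}$ extends to an isomorphism from $\Mbar$ onto the closure of $M_{0,w}$ in $X(\Delta)$.
\end{enumerate}
\end{customthm}

\subsection{Context and earlier work}
For $w=(1^n)$, Theorem II goes back to Ardila and Klivans \cite{AK06}, and Theorem III to Tevelev \cite{Tev07} and to Gibney and Maclagan \cite{GM10}. The proofs in \cite{CHMR16} start from that case and project. The cones on which the projection fails to be injective are described by a recursively defined notion of inherited instability, and the image is identified through the irreducibility of Bergman fans. The necessity in Theorem I is split into two cases with different obstructions. Theorem III is then derived from the normal crossings property of the boundary (see \cite{Uli15}), geometric tropicalization \cite{HKT09,Cue11}, and an embedding criterion of Hacking, Keel, and Tevelev.

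Fry \cite{Fry23,Fry22} extended these results to stability conditions given by complete multipartite graphs, again using projections and geometric tropicalization. Kannan, Karp, and Li \cite{KKL21} recorded the bijection between $1$-connected flats of $G(w)$ and sets of weight greater than $1$, and used \cite{CHMR16} to view $\Mbar$ as a wonderful compactification.

We work with the graph $G(w)$ from the outset. Trees are read off from points of its Bergman fan, so no projection has to be analysed. The necessity in Theorem I becomes one induction. For Theorem III, we observe that the limit of a family in $\Mbar$ and its limit in $X(\Delta)$ record the same leading coefficients.

Several ingredients are known, and we reprove them in the form we need. Proposition~\ref{prop-bergman} is a case of the nested set subdivision of Feichtner and Sturmfels \cite{FS05}; its proof is the usual passage from ultrametrics to rooted trees, as in \cite{AK06}. Relation~\eqref{eq-balance} is the one that balances $\mk{n}$ \cite{GKM09}. Reading a stable reduction from clusters of points is classical; see \cite{DDMM23} for a modern account. The charts in Lemma~\ref{lem-smooth} are those of De Concini and Procesi \cite{DP95}. The obstruction given by a codimension one cone with a single neighbour, and the idea of looking at a lightest label, both occur in \cite{CHMR16}. What we add is the induction in Theorem~\ref{thm-necessary} and the direct comparison of limits.

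\subsection{Outline}
Section~\ref{sec-tropical} is purely combinatorial and proves Theorems I and II without outside results. Section~\ref{sec-algebraic} proves Theorem III. Besides the basics of toric and tropical geometry, it uses only the existence and smoothness of Hassett's space and Zariski's main theorem.

\section{Tropical moduli spaces of weighted curves}\label{sec-tropical}

By a \emph{tree} we mean a tree with $n$ ends, labelled by $[n]$, whose vertices are at least trivalent. It is \emph{$w$-stable} if, at every vertex, the number of bounded edges plus the weight of the ends exceeds $2$. (This inequality already forces valence at least $3$.) The complex $\mk{w}$ has one orthant of edge lengths for each $w$-stable tree, and faces correspond to contractions. The cones of dimension $n-3$ belong to the trivalent trees.

\begin{lemma}\label{lem-stable}
A tree is $w$-stable if and only if the ends on each side of each bounded edge weigh more than $1$.
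\end{lemma}

\begin{proof}
A vertex with no bounded edge, or with at least two, is automatically stable. A vertex with exactly one is stable if and only if its ends weigh more than $1$. These ends form a side of a bounded edge, and every side of a bounded edge contains all the ends of some such vertex.
\end{proof}

\subsection{Trees and Bergman fans of graphs}

Put $V=\{2,\dots,n\}$.

\begin{defn}
A \emph{nest} is a family $\cS$ of subsets of $V$, each with at least two elements, such that $V\in\cS$ and any two members are disjoint or comparable. The \emph{children} of $I\in\cS$ are the maximal proper subsets of $I$ that are members or singletons. They partition $I$. For a member $I\neq V$, we write $I^+$ for the member of which it is a child.
\end{defn}

Root a tree at the end $1$, and record for each vertex the set of ends below it. This is the standard bijection between trees and nests. Bounded edges correspond to members $I\neq V$, and contracting an edge deletes the member. A metric on the tree amounts to real \emph{depths} $d_I$ with $d_I>d_{I^+}$, up to a common additive constant. The edge above $I$ has length $d_I-d_{I^+}$.

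Let $G$ be a connected simple graph on $V$ with edge set $E$. The Bergman fan of its graphic matroid has support
\[
B(G)=\{x\in\R^E : \text{on every cycle of $G$, the minimum of $x_e$ is attained at least twice}\}.
\]
(The convention in \cite{CHMR16} differs by a sign.) Let $N=\Z^E/\Z(1,\dots,1)$, and let $B'(G)$ be the image of $B(G)$ in $N_\R$. For $I\subseteq V$, let $G[I]$ be the induced subgraph and $v_I\in\Z^E$ the indicator vector of its edges.

A \emph{$G$-nest} is a nest $\cS$ such that $G[I]$ is connected for all $I\in\cS$. Let $\sigma_\cS\subseteq N_\R$ be the cone spanned by the $v_I$ with $I\in\cS\setminus\{V\}$. For $I\in\cS$, let $E_I$ be the set of edges joining two different children of $I$. The sets $E_I$ are nonempty and partition $E$. For any real numbers $d_I$, the vector $x=d_Vv_V+\sum_{I\neq V}(d_I-d_{I^+})v_I$ is given by
\begin{equation}\label{eq-depth}
x_e=d_I\qquad\text{for } e\in E_I.
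\end{equation}

\begin{prop}\label{prop-bergman}
The cones $\sigma_\cS$, indexed by the $G$-nests, are distinct and form a unimodular fan $\Delta(G)$ with support $B'(G)$. The cone $\sigma_\cS$ has dimension $|\cS|-1$.
\end{prop}

\begin{proof}
By \eqref{eq-depth}, the $v_I$ with $I\in\cS$ form a basis of the lattice of integer vectors that are constant on each $E_I$. Hence $\sigma_\cS$ is unimodular of dimension $|\cS|-1$, and its faces are the cones of the subnests. Its relative interior consists of the classes of the vectors \eqref{eq-depth} with $d_I>d_{I^+}$. It remains to show that these relative interiors partition $B'(G)$.

For $x\in\R^E$ and $s\in\R$, let $G_s$ be the graph on $V$ formed by the edges with $x_e\geq s$. A \emph{cluster} of $x$ is the vertex set of a component of some $G_s$, other than an isolated vertex. The graphs $G_s$ shrink as $s$ grows, so the clusters form a $G$-nest. A cycle has a unique minimal edge exactly when it consists of a path in some $G_s$ and one edge outside $G_s$. Therefore
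\begin{equation}\label{eq-induced}
x\in B(G)\iff\text{every component of every $G_s$ is an induced subgraph of $G$.}
\end{equation}

Let $x\in B(G)$. For each cluster $I$, let $d_I$ be the largest $s$ for which $I$ is a component of $G_s$. Then $d_I>d_{I^+}$. By \eqref{eq-induced}, we have $x_e\geq s$ if and only if $e$ lies in a cluster $I$ with $d_I\geq s$. This is \eqref{eq-depth}, so $x$ lies in the relative interior of the cone of its clusters.

Conversely, let $x$ be given by \eqref{eq-depth} for a $G$-nest $\cS$, with $d_I>d_{I^+}$. The nontrivial components of $G_s$ are then the graphs $G[I]$ for the maximal members $I$ with $d_I\geq s$. So $x\in B(G)$, and $\cS$ is determined by $x$ as its set of clusters.
\end{proof}

\begin{remark}\label{rem-nested}
The \emph{$1$-connected flats} of \cite{CHMR16} are the edge sets of the connected graphs $G[I]$. Two of them have a $1$-connected join if they share a vertex, while the join of several vertex-disjoint ones is their disconnected union. Thus $\Delta(G)$ is the nested set subdivision for this building set.
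\end{remark}

\subsection{Heavy/light weights give balanced fans}

A \emph{balanced fan} is a rational fan of pure dimension with positive integer weights on its maximal cones, such that for every cone $\tau$ of codimension one, the weighted sum of the primitive normal vectors of the adjacent maximal cones lies in the span of $\tau$.

\begin{theorem}\label{thm-fan}
Let $w$ be heavy/light and $G=G(w)$. Sending a metric tree to its vector \eqref{eq-depth} is an isomorphism of cone complexes from $\mk{w}$ to $\Delta(G)$. This fan has pure dimension $n-3$, and it is balanced with all weights $1$.
\end{theorem}

\begin{proof}
Let $I\subseteq V$ have at least two elements. If $I$ contains a heavy label, then $w(I)>1$ and $G[I]$ is connected. If it does not, then $w(I)\leq 1$ and $G[I]$ has no edges. In particular $G$ is connected, since $2\in V$. For $I\neq V$, the set $[n]\setminus I$ contains the heavy label $1$ and another label, so it weighs more than $1$. By Lemma~\ref{lem-stable}, the $w$-stable trees are therefore exactly the $G$-nests. Proposition~\ref{prop-bergman} gives the isomorphism.

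If a member of a $G$-nest has three or more children, we can enlarge the nest by the union of two of them, one of which contains a heavy label. So the maximal $G$-nests are trivalent trees, and the fan has pure dimension $n-3$.

A cone $\tau$ of codimension one has a single member $I$ with three children $A_1,A_2,A_3$. The adjacent maximal cones arise by adding one of the unions $A_i\cup A_j$, provided that it contains a heavy label. Checking edge by edge gives
\begin{equation}\label{eq-balance}
v_{A_1\cup A_2}+v_{A_1\cup A_3}+v_{A_2\cup A_3}=v_I+v_{A_1}+v_{A_2}+v_{A_3}.
\end{equation}
A union without a heavy label contributes $0$ on the left. By unimodularity, the other terms on the left are the primitive normal vectors at $\tau$. The right side lies in the span of $\tau$.
\end{proof}

Together with Remark~\ref{rem-nested}, this proves Theorem II and the sufficiency in Theorem I.

\begin{remark}
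For $w=(1^n)$ we recover $\mk{n}=\Delta(K)$, where $K$ is the complete graph on $V$. Let $G$ be any connected graph on $V$. Forgetting the coordinates outside $E$ maps $B(K)$ into $B(G)$, because cycles of $G$ are cycles of $K$. It sends $v_I$ to $v_I$, so its image contains every cone of $\Delta(G)$. In the notation of \cite{CHMR16}, this gives $\mathrm{pr}_w(\mk{n})=B'(G(w))$, and Theorem~\ref{thm-fan} describes the embedding considered there.
\end{remark}

\subsection{Balanced fans require heavy/light weights}

Suppose that $\mk{w}$ is embedded as a balanced fan of dimension $n-3$. Purity and balancing give the following two properties, even if the fan is allowed to subdivide the cones of $\mk{w}$.
\begin{enumerate}[(B1)]
\item Every $w$-stable tree is a contraction of a trivalent $w$-stable tree.
\item Every $w$-stable tree with $n-4$ bounded edges is a contraction of at least two trivalent $w$-stable trees.
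\end{enumerate}

\begin{theorem}\label{thm-necessary}
If {\rm(B1)} and {\rm(B2)} hold, then $w$ is heavy/light.
\end{theorem}

\begin{proof}
Let $k$ be a label of least weight. A label $a\neq k$ is heavy as soon as $w_a+w_k>1$. In a trivalent tree, the vertex carrying the end $k$ divides the other labels into two sets, which we call the \emph{branches at $k$}.

We claim that \emph{in every trivalent $w$-stable tree, each branch $A$ at $k$ contains a heavy label}. We use induction on $|A|$, for all trees at once. If $A=\{a\}$, the ends $a$ and $k$ share a trivalent vertex. Stability gives $w_a+w_k>1$, so $a$ is heavy.

Otherwise the edge from the vertex of $k$ into $A$ is bounded, and at its far vertex $A$ divides into $A_1$ and $A_2$. Contract this edge. We obtain a four-valent vertex whose four directions lead to $\{k\}$, $A_1$, $A_2$, and the other branch $A'$. The original tree is the resolution of this vertex that pairs $k$ with $A'$. By (B2), there is a second stable resolution, and it pairs $k$ with $A_1$ or with $A_2$. That set is a branch at $k$ in the new tree, so it contains a heavy label by induction. This proves the claim.

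By (B1), applied to the tree with one vertex, a trivalent $w$-stable tree exists. So there are at least two heavy labels, and $w([n]\setminus L)>1$. Suppose that also $w(L)>1$. Then $k\in L$, since if $k$ were heavy all labels would be. By Lemma~\ref{lem-stable} and (B1), some trivalent $w$-stable tree has an edge separating $L$ from its complement. In this tree, the branch at $k$ that points away from that edge is contained in $L$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem I]
The first sentence follows from Theorems~\ref{thm-fan} and~\ref{thm-necessary}. If there are two heavy labels, place them at the two extremities of a trivalent caterpillar tree. This tree is $w$-stable by Lemma~\ref{lem-stable}, so $\mk{w}$ has dimension $n-3$.
\end{proof}

\begin{ex}\label{ex-small}
Let $w=(1,\frac12,\frac12,\frac12,\frac12)$, so that $w(L)=2$. By Lemma~\ref{lem-stable}, the members $I\neq V$ of a stable nest must be three-element subsets of $V=\{2,3,4,5\}$, and a nest contains at most one of these. Thus $\mk{w}$ consists of four rays. It embeds as the balanced fan of coordinate half-axes in $\R^2$, of dimension $1<n-3$.
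\end{ex}

\section{Tropicalizing heavy/light Hassett spaces}\label{sec-algebraic}

We work over $\C$. Throughout this section $w$ is heavy/light, $G=G(w)$, and $\Delta=\Delta(G)$. We use the following standard results, together with the description of toric charts and orbits in \cite[Chapters 2 and 3]{Ful93}.
\begin{itemize}
\item The functor of $w$-stable curves of genus $0$ is represented by a smooth connected projective variety $\Mbar$ \cite[Theorem 2.1]{Has03}.
\item A bijective birational morphism onto a normal variety is an isomorphism. This is a form of Zariski's main theorem \cite[III.9]{Mum99}.
\item The tropicalization of a subvariety of a torus is the closure of the set of valuation vectors of its points over the Puiseux series \cite[Section 3.2]{MS15}.
\end{itemize}

\subsection{The torus embedding}

In a family of smooth $w$-stable curves the sections $p_1,p_2,p_3$ are disjoint, so they trivialize the family. Put $p_1$ at $\infty$ and let $z_i$ be the coordinate of $p_i$. Only light points may collide, so
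\[
M_{0,w}=\{z\in\C^V : z_i\neq z_j\text{ for all } ij\in E\}\,/\,(z\mapsto\alpha z+\beta).
\]
Orient each edge $e=ij$ and put $z_e=z_i-z_j$. Since $G$ is connected, the $z_e$ embed $\P(\C^V/\C)\cong\P^{n-3}$ linearly in $\P(\C^E)$. They identify $M_{0,w}$ with the intersection of this linear space and the torus
\[
T_w=(\C^*)^E/\C^*,
\]
whose cocharacter lattice is $N$. This is the Pl\"ucker embedding of \cite{CHMR16}, normalized so that the minors involving $p_1$ equal $1$. Let $Y$ be the closure of $M_{0,w}$ in $X(\Delta)$.

\begin{lemma}\label{lem-smooth}
The variety $Y$ is smooth.
\end{lemma}

\begin{proof}
Let $\cS$ be a maximal $G$-nest, so that each member has two children, and let $U\subseteq X(\Delta)$ be the affine chart of $\sigma_\cS$. For every $I\in\cS$ choose an edge $e_I\in E_I$ and put $y_I=z_{e_I}$. The $n-3$ characters $q_I=y_I/y_{I^+}$, for $I\neq V$, are dual to the generators $v_I$ of $\sigma_\cS$. The characters $r_e=z_e/y_I$, for $I\in\cS$ and $e\in E_I$, generate the lattice orthogonal to $\sigma_\cS$. Hence the coordinate ring of $Y\cap U$ is the subring of $\C(M_{0,w})$ generated by the $q_I$ and the $r_e^{\pm1}$.

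Each $e_J$ joins the two children of $J$, so the edges $e_J$ with $J\subseteq I$ form a spanning tree of $G[I]$. For $e\in E_I$, the function $z_e$ is therefore a signed sum of functions $y_J$ with $J\subseteq I$. Each such $y_J/y_I$ is a product of $q$'s, so $r_e$ is a polynomial in the $q$'s. Thus the coordinate ring is $\C[q]$ with finitely many elements inverted. Since $\dim Y=n-3$, the $q_I$ are algebraically independent, and $Y\cap U$ is open in $\mathbb{A}^{n-3}$.
\end{proof}

\subsection{The two limits of an arc}

An \emph{arc} is a $\C((t))$-point of $M_{0,w}$, represented by Laurent series $z_i$ for $i\in V$. Put $x_e=\val(z_e)$. Around a cycle the $\pm z_e$ sum to zero, so $x\in B(G)$. By Proposition~\ref{prop-bergman}, $x$ has the form \eqref{eq-depth} for a unique $G$-nest $\cS$ and integers $d_I>d_{I^+}$.

Let $u$ be the coordinate on the projective line. For each $I\in\cS$ choose a label $a(I)\in I$ and set
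\[
u_I=(u-z_{a(I)})/t^{d_I}.
\]
The graph $G[I]$ is connected and $x_e\geq d_I$ on its edges. So $u_I(z_i)$ lies in $R=\C[[t]]$ for all $i\in I$. Call its constant term $c^I_i$. For an edge $e=ij$ of $G[I]$,
\begin{equation}\label{eq-leading}
c^I_i-c^I_j=
\begin{cases}
\text{the leading coefficient of } z_e & \text{if } e\in E_I,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
It follows that $c^I$ has a single value $c^I(J)$ on each child $J$ of $I$. Two children have different values if either of them contains a heavy label, since they are then joined by an edge. So only light singletons can share a value.

\begin{defn}
The \emph{leading data} of the arc are the nest $\cS$ and the configurations $c^I\in\C^I$, each taken up to affine transformations of $\C$.
\end{defn}

\begin{prop}\label{prop-limits}
Every arc has a limit in $\Mbar$ and a limit in $X(\Delta)$. For either space, two arcs have the same limit if and only if they have the same leading data.
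\end{prop}

\begin{proof}
\emph{The limit in $\Mbar$.} Take a line $\P^1_I$ for each $I\in\cS$, and mark $p_1=\infty$ on $\P^1_V$. For each child $J$ of $I$, use the point $c^I(J)\in\P^1_I$ as follows. If $J=\{j\}$, mark it as $p_j$. Otherwise glue it to $\infty\in\P^1_J$. The resulting curve $C$ is nodal, its markings avoid the nodes, and only light markings collide. Its dual tree is $\cS$, so $C$ is $w$-stable. The automorphisms of $\P^1$ fixing $\infty$ are the affine maps, so the isomorphism class of $C$ is equivalent to the leading data.

We exhibit $C$ as the special fibre of a model of the arc. Start with $\P^1_R$, with coordinate $u_V$, and descend through $\cS$. Suppose that $\P^1_I$ has been constructed, with coordinate $u_I$, and that the sections meeting its finite part are those labelled by $I$. Let $J\in\cS$ be a child of $I$. The sections through $c^I(J)$ are exactly those labelled by $J$. At this point blow up the ideal $(y,t^m)$, where $y=u_I-u_I(z_{a(J)})$ and $m=d_J-d_I$. Since $y/t^m=u_J$, the two charts are
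\[
\Spec R[u_J]\qquad\text{and}\qquad\Spec R[y,y']/(yy'-t^m).
\]
The family stays flat and nodal, and its special fibre gains the line $\P^1_J$, attached at $\infty$. The section $z_j$, for $j\in J$, meets this line at $c^J_j$. The final family is $w$-stable with special fibre $C$, so $C$ is the limit.

\emph{The limit in $X(\Delta)$.} In $T_w$ the arc equals $t^x g(t)$, where $g\in T_w(R)$ and $g(0)$ is the vector of leading coefficients of the $z_e$. The vector $x$ lies in the relative interior of $\sigma_\cS$. Hence the arc converges to the image of $g(0)$ in the orbit of $\sigma_\cS$. This orbit is the quotient of $T_w$ by the subtorus of vectors that are constant on each $E_I$, namely
\[
\prod_{I\in\cS}(\C^*)^{E_I}/\C^*.
\]
By \eqref{eq-leading}, the limit records precisely $\cS$ and, for each $I$, the differences $c^I_i-c^I_j$ along the edges of $G[I]$, up to a common scalar. As $G[I]$ is connected, this is the same as $c^I$ up to affine transformations.
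\end{proof}

\subsection{The tropical compactification}

\begin{theorem}\label{thm-compact}
The embedding $M_{0,w}\hookrightarrow T_w$ and the fan $\Delta=\Delta(G(w))$ satisfy {\rm(T1)}, {\rm(T2)}, and {\rm(T3)}.
\end{theorem}

\begin{proof}
Property (T2) is Theorem~\ref{thm-fan}.

For (T1), the valuation vector of a Puiseux point lies in $B'(G)$, by the argument given for arcs. Conversely, take a $G$-nest $\cS$ and rational depths $d_I>d_{I^+}$. Choose $c^I\in\C^I$ constant on each child of $I$, with different values on different children, and put
\[
z_i=\sum_{I\in\cS,\ I\ni i}c^I_i\,t^{d_I}.
\]
Then $\val(z_e)=d_I$ for $e\in E_I$. So every rational point of $\Delta$ occurs, and the tropicalization is the support of $\Delta$. The ideal of a linear space has linear, hence prime, initial ideals, so all multiplicities are $1$.

For (T3), let $\Gamma$ be the closure of the diagonal copy of $M_{0,w}$ in $\Mbar\times Y$. The variety $M_{0,w}$ is open and dense in each of $\Mbar$, $Y$, and $\Gamma$. So every point of these three varieties is the limit of an arc: take an irreducible curve through the point that meets $M_{0,w}$, normalize it, and complete. In particular, the points of $\Gamma$ are exactly the pairs formed by the two limits of an arc. By Proposition~\ref{prop-limits}, both projections
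\[
\Mbar\longleftarrow\Gamma\longrightarrow Y
\]
are bijective. They are birational, and their targets are smooth by Hassett's theorem and Lemma~\ref{lem-smooth}. By Zariski's main theorem, both are isomorphisms.
\end{proof}

\begin{ex}
For $w=(1,1,\epsilon,\dots,\epsilon)$, the graph $G$ is a star with centre $2$. It has no cycles and $n-2$ edges, so $M_{0,w}=T_w$. The $G$-nests are chains of sets containing $2$, and $\Delta$ is the permutohedral fan. Theorem~\ref{thm-compact} then says that $\Mbar$ is the permutohedral toric variety, as in the work of Losev and Manin \cite{LM00}.
\end{ex}

\end{document}
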